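# Think globally at the boundary: spectral convergence of locally linear embedding on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large sample limit of the output of locally linear embedding (LLE) on a compact manifold with boundary of any dimension $d\ge 2$. With $\epsilon$-radius neighborhoods and a regularizer of order $n\epsilon^{d+\rho}$, $3\le\rho<4$, the bottom eigenvalues of $(I-W)^\top(I-W)$ live at the scale $\epsilon^5$. The eigenvectors converge to harmonic functions, selected by an energy carried by the boundary. The spectrum of the LLE matrix $W$ has a different limit, given by the Laplace–Beltrami operator with a Wentzell boundary condition. Polylogarithmically many neighbors suffice. As a consequence, for $3<\rho<4$ the LLE recovers, up to an affine map, the coordinates of any isometrically embedded smooth simply connected planar domain, such as a Swiss roll. For $\rho=3$ this can fail.

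## 1. Introduction

Many nonlinear dimension reduction methods build a sparse matrix from a point cloud and return a few of its eigenvectors. Examples are the LLE [9], the eigenmap [1], the Hessian LLE [6] and the diffusion map [4]. To know what such a method computes, one has to identify the limit of these eigenvectors. For graph Laplacians the limits are Laplace eigenfunctions, with the Neumann condition if there is a boundary [4, 10].

For the LLE, Wu and Wu [13] analyzed the "fit locally" step. On a closed manifold, and with the regularizer $n\epsilon^{d+3}$, they proved that $\epsilon^{-2}(W-I)$ converges pointwise to a multiple of the Laplace–Beltrami operator. They left open the "think globally" step, which is the behavior of the eigenvectors. The case with boundary is essential here, because a compact $d$-manifold that can be unfolded into $\mathbb R^d$ always has a boundary. In that case the pointwise limit is a degenerate operator of mixed type [14], whose spectrum Lyons [8] studied on the interval and the disc. Ting and Jordan [11] inferred second order boundary conditions from the pointwise bias of related smoothers. Goldberg and Ritov [7] argued that with negligible regularization the LLE returns a linear projection. They also showed that the true coordinates have a small cost for a modified algorithm. To our knowledge, no spectral convergence theorem for the LLE has been proved in the presence of a boundary, even for the Swiss roll.

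This paper settles the question for all $d\ge2$, all smooth positive densities and all regularization orders $3\le\rho<4$. The embedding does not converge to Laplace eigenfunctions with nonzero eigenvalue. It converges to *harmonic* functions $v$, namely the successive minimizers of
$$\int_{\partial M}|\mathcal Bv|^2P\Big/\int_Mv^2P,$$
where $P$ is the density and $\mathcal B$ is a second order boundary operator (Theorem 3.2). The eigenvectors of $W$ do converge to Laplace eigenfunctions, with a Wentzell boundary condition (Theorem 3.1). The first result implies that the unmodified LLE unrolls the Swiss roll when $3<\rho<4$ (Corollary 4.1).

The main difficulty is that near the boundary the weights are asymmetric and negative at leading order. Neither a Dirichlet form nor a maximum principle is available, and spurious modes could in principle travel along the boundary. The key step is a Liouville theorem for the half space operator which excludes such modes at every tangential frequency and in every dimension.

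Section 2 recalls the algorithm, and Section 3 states the results. Section 4 treats examples, Section 5 compares the boundary condition with earlier proposals, and Section 6 concludes. The proofs are in Appendices A–F.

We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the norms of $L^2(M)$ and $L^2(\partial M)$, and $\|f\|_n^2=\frac1n\sum_i|f(i)|^2$ for vectors. The volume of the unit ball of $\mathbb R^m$ is $|B^m|$, and $c_m=\frac1{2(m+2)}$. Constants $C$ never depend on $n$ or $\epsilon$.

## 2. Review of the Locally Linear Embedding

Given $\mathcal X=\{x_i\}_{i=1}^n\subset\mathbb R^p$, a radius $\epsilon$ and a regularizer $c>0$, the algorithm has three steps.

1. Let $\mathcal N_i=\{j\neq i:|x_j-x_i|\le\epsilon\}$, and let $G_i$ be the matrix with columns $x_j-x_i$, $j\in\mathcal N_i$.
2. The $i$-th row of the *LLE matrix* $W$ vanishes outside $\mathcal N_i$. On $\mathcal N_i$ it is the multiple of $(G_i^\top G_i+cI)^{-1}\mathbf 1$ whose entries sum to one.
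3. Let $0=\lambda_{n,1}\le\lambda_{n,2}\le\cdots$ be the eigenvalues of $(I-W)^\top(I-W)$, with $\|\cdot\|_n$-orthonormal eigenvectors $f_1=\mathbf 1,f_2,\dots$. The embedding is $x_i\mapsto(f_2(i),\dots,f_m(i))$.

The identity $c(G^\top G+cI)^{-1}=I-G^\top(GG^\top+cI)^{-1}G$ gives the formula of [13, Proposition 2.1]:
$$W_{ij}=\frac{1-\mathbf T_i^\top(x_j-x_i)}{\sum_{l\in\mathcal N_i}\big(1-\mathbf T_i^\top(x_l-x_i)\big)},\qquad \mathbf T_i=(G_iG_i^\top+cI)^{-1}G_i\mathbf 1,\qquad j\in\mathcal N_i.\tag{2.1}$$

## 3. Spectral behavior of LLE

### 3.1. Manifold setup

Let $M\subset\mathbb R^p$ be a compact, connected, smooth submanifold of dimension $d\ge2$ with nonempty smooth boundary. Let $\nu$ be the outward unit normal of $\partial M$ in $M$, and let $t(x)$ be the distance from $x$ to $\partial M$.

**Assumption 3.1.** The points $x_i$ are i.i.d. with a smooth positive density $P$ on $M$. The regularizer is $c=\kappa n\epsilon^{d+\rho}$, with fixed $\kappa>0$ and $3\le\rho<4$. The radius satisfies $\epsilon\to0$ and $n\epsilon^d\ge(\log n)^{18(d+2)}$.

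Put $\kappa_n=\kappa\epsilon^{\rho-3}$ and $\kappa_0=\lim\kappa_n$. Thus $\kappa_0=\kappa$ if $\rho=3$, and $\kappa_0=0$ otherwise. Errors are measured by
$$\eta=\Big(\frac{\log n}{n\epsilon^d}\Big)^{\frac1{d+2}},\quad \tau=\eta+\epsilon^{1/8}+\epsilon^{4-\rho}+|\kappa_n-\kappa_0|,\quad \ell=\log\frac1\epsilon,\quad\theta_n=\tau\ell^{17}.$$
Assumption 3.1 implies $\theta_n\to0$.

### 3.2. The kernel near the boundary

For $|u|<1$ let $\omega(u)=\sqrt{1-u^2}$ and $k(u)=\omega(u)^{d-1}$, both extended by zero. For $t,s\ge0$ define
$$\sigma_i(t)=\int_{-t}^\infty u^ik(u)\,du,\qquad\alpha=\frac{\sigma_2}{\sigma_0\sigma_2-\sigma_1^2},\qquad\beta=\frac{\sigma_1}{\sigma_0\sigma_2-\sigma_1^2},$$
$$K(t,s)=\big(\alpha(t)-\beta(t)(s-t)\big)k(s-t),\qquad b(t)=\int_0^\infty K(t,s)(s-t)^2ds .$$
On the half space $H=\{x\in\mathbb R^d:x_d\ge0\}$, the model for $W$ at unit scale is
$$\mathcal WF(x)=\frac1{|B^{d-1}|}\int_{y\in H,\,|y-x|<1}\big(\alpha(x_d)-\beta(x_d)(y_d-x_d)\big)F(y)\,dy .$$
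It reproduces affine functions, and on functions of $x_d$ it acts by the kernel $K$. For $x_d\ge1$ it is the average over a ball.

**Proposition 3.1.** *There is a unique $\psi\in L^1(0,\infty)$ with $\psi(s)=\int_0^\infty\psi(t)K(t,s)\,dt$ and $\int\psi=1$. It satisfies*
$$|\psi(s)|+|\psi'(s)|\le \frac C{(1+s)^{2}},\qquad\int\psi b=0,\qquad\gamma_d:=\frac1{|B^{d-1}|}\int\psi\beta>0 .$$

The invariant density of a reflected random walk has infinite mass. That of the LLE has finite mass, so the boundary is sticky. The next result says that only affine functions escape the control of $I-\mathcal W$, up to a logarithm. Write $\|F\|_*^2=\int_HF^2(1+x_d)^{-1}dx$.

**Proposition 3.2.** *Let $\mathsf m$ be a finite signed measure on $H\cap\{|u|\le1\}$ that annihilates affine functions, and let $\mathsf m\star F(x)=\int F(x+u)\,d\mathsf m(u)$. If $F\in L^2(H)$ is supported in $\{x_d\le L\}$ with $L\ge2$, then*
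$$\|\mathsf m\star F\|_*\le C(d,\mathsf m)\log L\;\|(I-\mathcal W)F\|_* .$$

Both propositions are proved in Appendix B, from the lemmas of Appendix A.

### 3.3. The two limiting problems

Let $\mathcal D=\{v\in H^2(M):v|_{\partial M}\in H^2(\partial M)\}$. For $v\in\mathcal D$ define, on $\partial M$,
$$\mathcal Bv=c_{d-1}\operatorname{tr}_{\partial}\nabla^2v-\frac{\kappa_0\gamma_d}{P}\,\partial_\nu v .\tag{3.1}$$
Here $\operatorname{tr}_\partial\nabla^2v=\Delta_{\partial M}v+(\operatorname{div}_{\partial M}\nu)\,\partial_\nu v$ is the trace of the Hessian over $T\partial M$.

The first limiting object is the operator
$$\mathbb L(v,v|_{\partial M})=(-c_d\Delta v,-\mathcal Bv),\qquad v\in\mathcal D,$$
on $\mathbb H=L^2(M)\oplus L^2(\partial M)$. It need not be self-adjoint. Its eigenvalue problem is
$$-c_d\Delta v=\lambda v\ \text{ in }M,\qquad \nabla^2v(\nu,\nu)=\frac{\Delta v}{d+2}-\frac{2(d+1)\kappa_0\gamma_d}{P}\,\partial_\nu v\ \text{ on }\partial M.\tag{3.2}$$

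The second is the quadratic form
$$\mathcal Q(v)=\frac1{\|\psi\|_{L^2}^2}\int_{\partial M}|\mathcal Bv|^2P\,dS\qquad\text{on }\ \mathcal H=\{v\in\mathcal D:\Delta v=0\}\subset L^2(M,P\,dV).\tag{3.3}$$

**Proposition 3.3.** *Fix a sufficiently large $\lambda>0$, and let $\lambda'\in\{0,\lambda\}$. For $(G,g)\in\mathbb H$ the problem*
$$\lambda'v-c_d\Delta v=G\ \text{ in }M,\qquad\lambda v-\mathcal Bv=g\ \text{ on }\partial M$$
*has a unique solution $v=\mathcal R_{\lambda'}(G,g)\in\mathcal D$, and*
$$\|v\|_{\mathcal D}\le C(\|G\|+\|g\|_\partial),\qquad\|v\|_{H^1(M)}\le C\big(\|G\|_{H^1(M)^*}+\|g\|_{H^{-1}(\partial M)}\big).\tag{3.4}$$
*On $\mathcal H$ we have $\|v\|_{\mathcal D}^2\le C(\mathcal Q(v)+\|v\|^2)$. Both $\mathbb L$ and $\mathcal Q$ have discrete spectrum and smooth generalized eigenfunctions.*

The proof is in Appendix C. Let $0=\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $\mathcal Q$, with $L^2(P\,dV)$-orthonormal eigenfunctions $v_1=1,v_2,\dots$.

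### 3.4. Stability and consistency analysis

We compare vectors with functions through a coupling whose idea is taken from Calder and García Trillos [3].

**Lemma 3.1.** *For large $n$, with probability at least $1-n^{-2}$, there are a density $\tilde P=(1+O(\eta))P$ and a map $T:M\to\mathcal X$ that moves points by at most $\eta\epsilon$ and pushes $\tilde P\,dV$ to the empirical measure.*

Everything below is deterministic on this event. We identify a vector $f$ with the function $f\circ T$, so that $\|f\|_n$ is its norm in $L^2(\tilde P\,dV)$. Let $(y,t)\in\partial M\times[0,t_0)$ be collar coordinates. Let $\psi_\epsilon(t)$ be $\epsilon^{-1}\psi(t/\epsilon)$ times a fixed smooth cutoff that is supported in $[0,t_0)$ and equals one near $0$. Define
$$A=\frac{W-I}{\epsilon^{2}},\qquad\Psi g(y)=\int\psi_\epsilon(t)g(y,t)\,dt,\qquad\|g\|_*^2=\int_M\frac{|g|^2}{\epsilon+t}\,dV .$$

**Proposition 3.4.** *For large $n$, for $\lambda'\in\{0,\lambda\}$ and for every $f\in\mathbb C^n$,*
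$$\big\|f-\mathcal R_{\lambda'}\big(\lambda'f-Af,\ \Psi(\lambda f-Af)\big)\big\|_*\le C\tau\ell^{15}\big(\|Af\|_*+\|f\|\big).$$

No smoothness of $f$ is assumed, which is what separates this estimate from a pointwise convergence result. The proofs of Lemma 3.1 and Proposition 3.4 are in Appendix D.

### 3.5. Convergence of the LLE

The following theorems hold under Assumption 3.1, for all large $n$, with probability at least $1-n^{-2}$. By the Borel–Cantelli lemma the convergence is almost sure.

**Theorem 3.1 (the LLE matrix).** *Let $\Omega\subset\mathbb C$ be a bounded open set whose boundary avoids the spectrum of $\mathbb L$. Then $\epsilon^{-2}(I-W)$ and $\mathbb L$ have the same number of eigenvalues in $\Omega$, counted with algebraic multiplicity.*

*Suppose that $\Omega$ contains a single eigenvalue $\lambda_0$ of $\mathbb L$, whose largest Jordan block has size $r$. Then the eigenvalues of $\epsilon^{-2}(I-W)$ in $\Omega$ lie within $C\theta_n^{1/r}$ of $\lambda_0$. For every $f$ in the sum of their generalized eigenspaces, there is a generalized eigenfunction $v$ for $\lambda_0$ with $\|f-v|_{\mathcal X}\|_n\le C\theta_n\|f\|_n$.*

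**Theorem 3.2 (the embedding).** *For every fixed $m$,*
$$\big|\epsilon^{-5}\lambda_{n,m}-\mu_m\big|\le C\theta_n .$$
*If $\mu_m<\mu_{m+1}$, there is an orthogonal matrix $O_n\in O(m)$ such that*
$$\frac1n\sum_{i=1}^n\big|(f_1(i),\dots,f_m(i))^\top-O_n(v_1(x_i),\dots,v_m(x_i))^\top\big|^2\le C\theta_n .$$

Applying the last statement at consecutive gaps gives the convergence of each eigenspace. The proofs are in Appendix E.

The exponent $5$ has a simple explanation. The residual $(I-W)v$ is of order $\epsilon^2$. It costs $\epsilon^4$ in the interior, unless $v$ is harmonic, and only $\epsilon^5$ in the boundary layer. Corrections of $v$ of size $\epsilon^2$ remove all of the residual in the layer except its component along $\psi$, and that component is $\epsilon^2\mathcal Bv$.

## 4. Examples

### 4.1. Ball

Let $M$ be the unit ball with constant $P$. The eigenfunctions of $\mathcal Q$ are the homogeneous harmonic polynomials. In degree $l$ the eigenvalue is
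$$\frac{2l+d}{\|\psi\|_{L^2}^2}\Big(\frac{l(l-1)}{2(d+1)}+\frac{\kappa_0\gamma_d\,l}{P}\Big)^2 .$$
In contrast, for $d=2$ and $\rho>3$ the nonzero eigenvalues of (3.2) are $\zeta^2/8$, where $\zeta\ne0$ solves $4J_l''(\zeta)+J_l(\zeta)=0$. The eigenfunctions are the Bessel modes $J_l(\zeta r)e^{\pm il\phi}$. So the eigenvectors of $W$ cannot be used as a substitute for the embedding.

### 4.2. Swiss roll

**Corollary 4.1.** *Let $\Phi$ be an isometry from $M$ onto a simply connected smooth domain in $\mathbb R^2$. Let $\bar\Phi$ and $\Sigma$ be the mean and covariance of $\Phi$ under $P$.*

*(i) If $3<\rho<4$, then $\mu_3=0<\mu_4$. For large $n$, with probability at least $1-n^{-2}$, there is $O_n\in O(2)$ such that*
$$\frac1n\sum_{i=1}^n\big|(f_2(i),f_3(i))^\top-O_n\Sigma^{-1/2}(\Phi(x_i)-\bar\Phi)\big|^2\le C\theta_n .$$

*(ii) If $\rho=3$, then on every such $M$ there is a density for which the left side does not tend to zero, whatever $O_n$ is chosen.*

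Part (i) requires neither convexity nor uniform sampling. The calculations for this section are in Appendix F.

## 5. Relationship with earlier boundary conditions

Conditions such as (3.2) go back to Wentzell [12]. The case where the first order coefficient has no sign is studied in [2]. For $\kappa_0=0$, condition (3.2) has the form $\partial_\nu^2v=\mathrm{const}\cdot\Delta v$ anticipated by Ting and Jordan [11]. It admits affine functions, which the Neumann condition does not.

Lyons [8] obtains a boundary condition by requiring regularity across the hypersurface where the operator of [14] degenerates. In our notation this hypersurface is $\{b(t/\epsilon)=0\}$. The matrix instead averages the pointwise operator over the whole layer against $\psi$. Since $\int\psi b=0$, both procedures remove the normal second derivative, but the coefficient of $\partial_\nu v$ comes from the average $\int\psi\beta$. We know of no earlier appearance of the limit (3.3).

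## 6. Conclusions and Discussion

On a manifold with boundary, the LLE returns harmonic coordinates, and the boundary decides which ones. The order $\rho=3$ recommended in [13] leaves a term of order one in (3.1) that depends on the density and distorts the embedding. Any $\rho\in(3,4)$ removes this term and still suppresses the extrinsic curvature.

We have not optimized the rate $\theta_n$ or the powers of the logarithm. The proofs do not cover boundaries with corners or $\rho\notin[3,4)$. They also do not cover the nearest neighbor scheme, whose half space kernel is different.

## References

1. M. Belkin and P. Niyogi. Laplacian eigenmaps for dimensionality reduction and data representation. *Neural Comput.* 15 (2003).
2. V. Bonnaillie-Noël, M. Dambrine, F. Hérau and G. Vial. On generalized Ventcel's type boundary conditions for Laplace operator in a bounded domain. *SIAM J. Math. Anal.* 42 (2010).
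3. J. Calder and N. García Trillos. Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs. *Appl. Comput. Harmon. Anal.* 60 (2022).
4. R. Coifman and S. Lafon. Diffusion maps. *Appl. Comput. Harmon. Anal.* 21 (2006).
5. R. Dobrushin. Central limit theorem for nonstationary Markov chains I. *Theory Probab. Appl.* 1 (1956).
6. D. Donoho and C. Grimes. Hessian eigenmaps: locally linear embedding techniques for high-dimensional data. *Proc. Natl. Acad. Sci. USA* 100 (2003).
7. Y. Goldberg and Y. Ritov. LLE with low-dimensional neighborhood representation. arXiv:0808.0780.
8. A. Lyons. Towards spectral convergence of locally linear embedding on manifolds with boundary. arXiv:2501.09572.
9. S. Roweis and L. Saul. Nonlinear dimensionality reduction by locally linear embedding. *Science* 290 (2000).
10. A. Singer and H.-T. Wu. Spectral convergence of the connection Laplacian from random samples. *Inf. Inference* 6 (2017).
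11. D. Ting and M. Jordan. On nonlinear dimensionality reduction, linear smoothing and autoencoding. arXiv:1803.02432.
12. A. D. Wentzell. On boundary conditions for multidimensional diffusion processes. *Theory Probab. Appl.* 4 (1959).
13. H.-T. Wu and N. Wu. Think globally, fit locally under the manifold setup: asymptotic analysis of locally linear embedding. *Ann. Statist.* 46 (2018).
14. H.-T. Wu and N. Wu. When locally linear embedding hits boundary. *J. Mach. Learn. Res.* 24 (2023).

## Appendix A. Technical lemmas on the half line

Let $j_m(x)$ be the average of $\cos(xy_1)$ over the unit ball of $\mathbb R^m$. We use the standard Bessel function facts
$$1-\frac{x^2}{2(m+2)}\le j_m\le1,\qquad j_m'=-\frac{x\,j_{m+2}}{m+2},\qquad(x^{m+2}j_{m+2})'=(m+2)x^{m+1}j_m.\tag{A.1}$$
Take the Fourier transform in the tangential variables. At a frequency of length $\xi$, the operator $\mathcal W$ becomes the operator $K_\xi$ on $[0,\infty)$ with kernel
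$$K(t,s)J(s-t),\qquad J(u)=j_{d-1}(\xi\omega(u)).$$

Let $k_1=\omega^{d+1}/(d+1)$ and $k_2=\omega^{d+3}/((d+1)(d+3))$. Then $k_1'=-uk$ and $\sigma_1=k_1$. For $0\le t<1$,
$$K(t,s)=\beta(t)\,(z(t)-s)\,k(s-t),\qquad z=t+\sigma_2/\sigma_1 .$$
Let $\mathsf n(t)$ be the mass of the negative part of $K(t,\cdot)$. Set
$$z_0=z(0),\qquad \mathsf n_0=\mathsf n(0),\qquad q=\frac1{(d+2)z_0^2},\qquad\varphi=\frac{\beta\,\omega^{d+1}}{\beta(0)}.$$
Functions written without an argument are evaluated at $t$.

**Lemma A.1.** *For $0\le t<1$:*

1. *$2/\pi\le q\le3/4$, $z_0<0.6$ and $\mathsf n_0\le1/3$;*
2. *$t+z_0\omega^{-d-1}\le z\le(z_0+t)\omega^{-d-1}$;*
3. *$\mathsf n\le\mathsf n_0\varphi$;*
4. *$K(t,s)\ge\dfrac{z\varphi}{z_0\omega^2}\,(1+(d-1)ts)\,K(0,s)$ for $0\le s\le z_0$.*

*Proof.* (1) Integration by parts gives $\sigma_2(0)=\int_0^1k_1$ and $\sigma_0(0)=(d+2)\sigma_2(0)$. Hence $z_0=\int_0^{\pi/2}\cos^{d+2}\le3\pi/16$, and Wallis' identity gives $(d+2)z_0^2\le\pi/2$. Also $q=\sigma_1^2/(\sigma_0\sigma_2)$ at $t=0$, so $\beta(0)\sigma_1(0)=q/(1-q)$.

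Since $k$ decreases on $[0,\infty)$, it is a positive mixture of indicators of intervals $[0,lz_0]$. Rescale the mixing measure so that $\int l^2=1$. Then $\int l^3=3/2$ and $\int l=1/(2q)$, so $q\le3/4$ by Cauchy–Schwarz. Next,
$$\tfrac{25}{54}\,l(l-0.9)^2-(l-1)^2=\tfrac{25}{54}(l-1.5)^2(l-0.96).$$
Therefore $(l-1)_+^2\le\frac{25}{54}l(l-0.9)^2$ for $l\ge0$, and
$$\mathsf n_0=\frac q{1-q}\int(l-1)_+^2\le\frac{25}{54}\cdot\frac{0.405-0.3q}{1-q}\le\frac13 .$$

(2) The lower bound holds because $\sigma_2$ increases. Since $(k_1z)'=(t\sigma_1+\sigma_2)'=k_1$, we have $\omega^{d+1}z=z_0+\int_0^t\omega^{d+1}$, which gives the upper bound.

(3) We have $\mathsf n=\beta\, Y(z-t)$, where $Y(y)=\int_y^\infty(u-y)k(u)\,du$. For $z_0\le y<1$,
$$yY(y)\le\int_y^1(u-y)uk=\int_y^1k_1\le\frac{1-y^2}{d+1}\int_y^1k\le-y^2Y'(y),$$
because $(d+2)y^2\ge1$. So $yY(y)$ is nonincreasing on $[z_0,\infty)$, and (2) gives $Y(z-t)\le Y(z_0)\omega^{d+1}$.

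(4) We have
$$1-(t-s)^2=(1-t^2)(1-s^2)+1-(1-ts)^2,\qquad(1-t^2)(1-s^2)\le(1-ts)^2.$$
Hence $k(s-t)\ge k(t)k(s)(1-ts)^{-(d-1)}\ge k(t)k(s)(1+(d-1)ts)$. Finally, $z-s\ge\frac z{z_0}(z_0-s)$. ∎

Let $\xi_*=1/z_0$. For $0\le\xi\le\xi_*$, conjugate $K_\xi$ by $e^{-\xi t}$. The resulting operator $\hat K_\xi$ has kernel
$$K(t,s)E(s-t),\qquad E(u)=e^{-\xi u}J(u).$$
Call a continuous function $e$ *admissible* for $\xi$ if it vanishes for $t\ge1$ and, on $[0,1)$, is a positive multiple of $\varphi I$ for a function $I$ with
$$I\ge1,\qquad\frac{z_0\omega^2}{z}\,\frac{E(z_0)}{E(z_0-t)}\,I<3+(d-1)z_0t .\tag{A.2}$$
Admissible functions form a convex cone. By Lemma A.1(2), $\beta$ is admissible for $\xi=0$.

**Lemma A.2.** *Let $0\le\xi\le\xi_*$.*

1. *$E$ is positive and nonincreasing on $[-1,1]$.*
2. *$1-\hat K_\xi1=\xi^2e_\xi$, where $e_\xi(t)$ is continuous in $(\xi,t)$ and $e_\xi$ is admissible.*
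3. *For $\xi=\xi_*$ and $t<1$, $\int|\hat K_\xi(t,s)|\,ds<1$.*

*Proof.* Put $x=\xi z_0\in[0,1]$, and note that $\xi^2\le\frac34(d+2)x^2\le(d+1)x^2$.

(1) By (A.1), $J(u)\ge(1+u^2)/2\ge|u|$ and $0\le J'(u)/u\le\xi^2/(d+1)$. Thus $J'/J\le\xi^2/(d+1)\le\xi$, which proves (1). The same bounds give $J(z_0)/J(0)\le1+x^2/3$. Since $J$ is smallest at $0$,
$$E(z_0)/E(z_0-t)\le(1+x^2/3)\,e^{-\xi t}.\tag{A.3}$$

(2) Let $F_m(\zeta,u)=e^{-\zeta u}\omega(u)^mj_m(\zeta\omega(u))$. By (A.1), $\partial_uF_{m+2}=(m+2)\partial_\zeta F_m$. Taylor's formula in $\zeta$ therefore gives
$$kE=(1-\xi u)k+\int_0^\xi(\xi-\zeta)Z_\zeta''(u)\,d\zeta,\qquad Z_\zeta=k_2(0)F_{d+3}(\zeta,\cdot).$$
Multiply by $\alpha-\beta u$ and integrate over $u>-t$. The first term contributes $1$. Integrating the second by parts twice, we get $e_\xi=0$ for $t\ge1$, and for $t<1$
$$1-\hat K_\xi1=\beta\int_0^\xi(\xi-\zeta)\big(zZ_\zeta'(-t)+Z_\zeta(-t)\big)d\zeta .$$
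Let $\langle\cdot\rangle$ denote the average over $\zeta\in[0,\xi]$ with density $2(\xi-\zeta)/\xi^2$. Evaluating $Z_\zeta'$ by (A.1),
$$e_\xi=\tfrac12k_2(0)\beta(0)\,\varphi\,\langle e^{\zeta t}B\rangle,\qquad B=(d+3)zt\,j_{d+1}(\zeta\omega)+(1-z\zeta)\omega^2j_{d+3}(\zeta\omega).\tag{A.4}$$
This is continuous, since $\beta z=\alpha+\beta t$ is bounded. We verify (A.2) for
$$I=\langle e^{\zeta t}B\rangle/\vartheta,\qquad\vartheta=1-x/3-x^2/16.$$

*Lower bound.* At the argument $\zeta\omega$, (A.1) gives $j_{d+3}\ge1-\frac38(z_0\zeta)^2\ge\frac58$ and
$$(d+3)j_{d+1}=(d+3)j_{d+3}-\frac{(\zeta\omega)^2}{d+5}j_{d+5}\ge(d+3)j_{d+3}-\frac34\ge\Big(d+\frac32\Big)j_{d+3}.$$
We claim that
$$t^2+\zeta(z\omega^2-z_0)\le\big(d+\tfrac32\big)zt.\tag{A.5}$$
Let $y=t/z_0>0$ and $Q=z_0^{-2}\in[1,d+1]$. By Lemma A.1(2), $z\ge z_0(1+y)$ and
$$z\omega^2-z_0\le z(\omega^2-\omega^{d+1})+t\le\tfrac{d-1}2zt^2+t.$$
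Also $z\omega^2-z_0\le z$. So the left side of (A.5), divided by $zt$, is at most
$$\frac y{1+y}+\min\Big\{\frac{d-1}2y+\frac Q{1+y},\ \frac Qy\Big\}.$$
For $y\le1$, convexity of the first entry bounds this by $\max\{Q+\frac12,\frac{d+Q}2\}$. For $y\ge1$, the function $\frac y{1+y}+\frac Qy$ decreases, so it is at most $Q+\frac12$. This proves (A.5).

It follows that $B\ge(1-z_0\zeta)j_{d+3}\ge0$. Hence
$$\langle e^{\zeta t}B\rangle\ge\big\langle1-z_0\zeta-\tfrac38(z_0\zeta)^2\big\rangle=\vartheta .$$

*Upper bound.* Put $S=(d+3)z_0t$, so that $\frac{z_0}zB\le1+S$. Comparing power series shows $(1+\frac23\xi t)\langle e^{\zeta t}\rangle\le e^{\xi t}$. Moreover $\frac23\xi t\ge xS/3$, because $(d+3)z_0^2\le5\pi/8<2$. With (A.3),
$$\frac{z_0}z\frac{E(z_0)}{E(z_0-t)}I\le\frac{1+x^2/3}{\vartheta}\cdot\frac{1+S}{1+xS/3}\le\frac{(1+5x/4)(1+S)}{1+xS/3}<S+\frac52 .$$
The middle inequality follows from $\frac13+\frac1{16}+\frac5{12}+\frac5{64}<\frac{11}{12}$. The last is equivalent to $\frac32+x\big(\frac{S^2}3-\frac{5S}{12}-\frac54\big)>0$, and the bracket exceeds $-1.39$. Finally,
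$$4z_0t+\tfrac52\le2.4t+2.5\le3+3t^2\le3/\omega^2,$$
so $\omega^2(S+\frac52)\le3+(d-1)z_0t$.

(3) The negative part of $\hat K_\xi(t,\cdot)$ lies where $s-t\ge z_0$. By (1) and Lemma A.1(3), its mass satisfies
$$\hat{\mathsf n}\le\mathsf n_0E(z_0)\varphi.\tag{A.6}$$
For $x=1$ this gives $2\hat{\mathsf n}\le\frac2{3e}\varphi<0.25\varphi$. On the other hand, (A.4) gives
$$\xi^2e_\xi\ge\frac{q^2}{2(1-q)}\cdot\frac{d+2}{d+3}\cdot\frac{29}{48}\,\varphi>0.26\varphi .$$
Hence $\int|\hat K_\xi(t,s)|\,ds=1-\xi^2e_\xi+2\hat{\mathsf n}<1$. ∎

For $t\ge1$, $\hat K_\xi(t,\cdot)$ is the transition density of a random walk with steps in $[-1,1]$. By Lemma A.2(1) its mean step is nonpositive, so it reaches $[0,1]$ almost surely. Optional stopping yields
$$U\text{ bounded},\quad U\le\hat K_\xi U\text{ on }(1,\infty)\quad\Longrightarrow\quad\sup U=\sup_{[0,1]}U.\tag{A.7}$$

The next lemma is the Liouville theorem. Its proof compares the equation at a maximum and at a minimum, as in Dobrushin's argument for Markov kernels [5]. Here the negative mass has to be paid for.

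**Lemma A.3.** *Let $0\le\xi\le\xi_*$ and $e=e_\xi$. If $\xi=0$, $e$ may be any admissible function. If $U$ is bounded and $U-\hat K_\xi U=ae$ for some $a\in\mathbb R$, then $U$ is constant.*

*Proof.* Scale $e$ so that $e=\varphi I$. In both cases $1-\hat K_\xi1=a_0e$ with $a_0\ge0$. So affine changes of $U$ only change $a$.

Suppose that $U$ is not constant. It is continuous, and by (A.7) its extrema are attained in $[0,1]$. An extremum at $1$ forces $U$ to be constant on $[0,2]$. We may therefore assume
$$0\le U\le1,\qquad U(r)=0,\qquad U(t)=1,\qquad r,t\in[0,1).$$
The function $V=1-U$ solves the same equation with $a_0-a$ in place of $a$. After exchanging $U$ and $V$ if necessary, $a\ge0$. Let $\hat K^+$ be the positive part of the kernel. The equations at $r$ and $t$ give
$$\hat K^+U(r)+ae(r)\le\hat{\mathsf n}(r),\qquad\hat K^+V(t)\le\hat{\mathsf n}(t)+ae(t).$$

Let $\mathsf Q$ be the measure $K(0,s)\,ds/\mathsf n_0$ on $[0,z_0]$, and let $a'=a/(\mathsf n_0E(z_0))$. Insert Lemma A.1(4), the bounds (A.6) and (A.2), and the monotonicity of $E$. The two inequalities become
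$$\mathsf Q(U)+a'\le1,\qquad\mathsf Q\big((1+(d-1)ts)V\big)\le1+a'\big(3+(d-1)z_0t\big).\tag{A.8}$$
The second is strict if $a'>0$.

Now $K(0,\cdot)$ has mass one and first moment zero, and its negative part lies beyond $z_0$. Hence $\mathsf Q(1)=1+1/\mathsf n_0\ge4$ and $\mathsf Q(s)\ge z_0$. The first inequality in (A.8) then gives
$$a'\le1,\qquad\mathsf Q(V)\ge3+a',\qquad\mathsf Q(sV)\ge z_0-z_0\mathsf Q(U)\ge a'z_0 .$$
Substituting into the second yields $3+a'\le1+3a'$, strictly if $a'>0$. This forces $a'>1$, a contradiction. ∎

**Lemma A.4.** *For $\xi>0$, $I-K_\xi$ is invertible on $L^2(0,\infty)$. Let $g$ be bounded and supported in $[0,1]$, and let $f=(I-K_\xi)^{-1}g$. With $C=C(d)$:*

1. *if $\xi\le\xi_*$, then $f=(a+U)e^{-\xi t}$ for a constant $a$ and a function $U$ with $\xi^2|a|+\|U\|_\infty\le C\|g\|_\infty$;*
2. *if $\xi\ge\xi_*$, then $\|f\|_\infty\le C\|g\|_\infty$.*

*Proof.* The operator $K_\xi$ is the sum of a truncated convolution of norm less than one and a Hilbert–Schmidt operator. So $I-K_\xi$ has index zero, and it suffices to prove the bounds for any real solution $f\in L^2$. Such a solution is bounded, since $f=K_\xi f+g$.

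(1) On $t>1$ the kernel $K_\xi$ is nonnegative, has constant mass less than one, and fixes $e^{-\xi t}$. By comparison, $e^{\xi t}f$ is bounded. Let $a$ be its infimum. Then $\inf U=0$ and
$$U-\hat K_\xi U=e^{\xi t}g-\xi^2a\,e_\xi.\tag{A.9}$$
If the bound fails, there is a sequence with $\xi^2|a|+\|U\|_\infty=1$ and $\|g\|_\infty\to0$. The functions $\hat K_\xi U$ are equicontinuous. Along a subsequence, $\xi$ converges, $\xi^2a\to\bar a$, and $U\to\bar U$ locally uniformly. By (A.7), $\min\bar U=0$ and $|\bar a|+\max\bar U=1$. Lemma A.3 gives $\bar U=0$, and then (A.9) gives $\bar a=0$. This is a contradiction.

(2) By (A.1), $j=j_{d-1}$ solves $(x^dj')'=-x^dj$. So $j$ decreases up to its first zero, and $j^2+j'^2$ is nonincreasing. Beyond that zero, $|j|\le\sup|j'|\le1/2$, because the mean of $|y_1|$ over a unit ball is at most $1/2$. As $j\ge1/2$ on $[0,\xi_*]$, we obtain $|K_\xi(t,s)|\le|K_{\xi_*}(t,s)|$.

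By comparison again, $F=e^{\xi_*t}|f|$ is bounded. It satisfies
$$F\le|\hat K_{\xi_*}|F+e^{\xi_*}\|g\|_\infty1_{[0,1]}.$$
By Lemma A.2(3) and continuity, $|\hat K_{\xi_*}|^21\le1-c'$ on $[0,1]$ for some $c'>0$. Iterating once and using (A.7) gives $c'\sup F\le2e^{\xi_*}\|g\|_\infty$. ∎

## Appendix B. Proofs of Propositions 3.1 and 3.2

We first decompose $f=(I-K_\xi)^{-1}g$ for general $g\in L^2(0,\infty)$ and $\xi>0$. Put $[g]=\int|g(s)|(1+s)^{-2}ds$.

For $t\ge1$, $K_\xi$ is the convolution with symbol $j_d(x)$, where $x^2=\xi^2+\zeta^2$ and $\zeta$ is dual to $t$. Write
$$\frac1{1-j_d(x)}=1+\frac1{c_dx^2}+\hat r(\xi,\zeta).$$
The function $\hat r$ is smooth on $\mathbb R^2$. It and its derivatives are $O(x^{-3/2})$ at infinity, since $j_d$ and its derivatives are $O(x^{-(d+1)/2})$. Its inverse transform in $\zeta$ thus satisfies $|r_\xi(t)|\le C(1+|t|)^{-2}$, uniformly in $\xi$. Define
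$$f^0=g+r_\xi*g+c_d^{-1}G_\xi g,\qquad G_\xi(t,s)=\frac{e^{-\xi|t-s|}-e^{-\xi(t+s)}}{2\xi}.$$
By the mean value property, $K_\xi$ fixes $e^{-\xi t}$ on $t\ge1$. Hence $g-(I-K_\xi)f^0$ vanishes for $t>1$. On $[0,1]$ it equals
$$K_\xi g-(I-K_\xi)\big(r_\xi*g+c_d^{-1}G_\xi g\big),$$
which is bounded by $C[g]$. The only case to check is the contribution of $G_\xi(\cdot,s)$ for $\xi\le\xi_*$ and $s\ge2$. There $G_\xi(t,s)=e^{-\xi s}(t+O(\xi^2))$ on $[0,2]$. Since $K_0t=t$ and $K_\xi=K_0+O(\xi^2)$, the contribution is $O(\xi^2e^{-\xi s})=O(s^{-2})$.

Lemma A.4, applied to $f-f^0$, now gives
$$f=f^0+ae^{-\xi t}+u,\qquad\xi^2|a|+\|u\|_\infty\le C[g],\tag{B.1}$$
with $a=0$ for $\xi>\xi_*$.

### B.1. Proof of Proposition 3.1

For $\xi\le\xi_*$ and $t\le1$ we have $G_\xi(t,s)\le Ce^{-\xi s}$. So (B.1) gives $\xi^2|\int_0^1f|\le C[g]$. Hence there is a function $\psi_\xi$ with $|\psi_\xi(s)|\le C(1+s)^{-2}$ and
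$$\int\psi_\xi\,(I-K_\xi)f=\xi^2\int_0^1f\qquad\text{for all }f\in L^2.\tag{B.2}$$
Let $\psi_0$ be a weak limit of $\psi_\xi$ along a sequence $\xi\to0$. Taking $f$ with compact support shows that $\psi_0$ is invariant under $K$. Taking $f=e^{-\xi t}$ shows that $\int\psi_0e_0=1$.

Let $\phi\in C_c^\infty$ equal $s^2$ near $0$. As $L\to\infty$, the functions $(K_0-I)[L^2\phi(\cdot/L)]$ stay bounded and converge pointwise to $b$. Thus $\int\psi_0b=0$. Expanding $E$ to second order in $\xi$ gives
$$e_0=\frac{1-(d+2)b}{2(d+1)} .$$
Therefore $\int\psi_0=2(d+1)$, and we set $\psi=\psi_0/(2(d+1))$. The bound on $\psi'$ follows from the invariance, since $k'\in L^1$.

Let $g$ be continuous and supported in $[0,1]$. In Lemma A.4(1) we have $\xi^2a\to\int\psi_0g$, by (B.2). Passing to the limit in (A.9), we find a bounded $U$ with
$$U-K_0U=g-\Big(\int\psi_0g\Big)e_0.\tag{B.3}$$
Take $g=\beta$. If $\int\psi_0\beta\le0$, the right side is admissible. Then $U$ is constant by Lemma A.3 and the left side vanishes, which is absurd. So $\gamma_d>0$.

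Finally, let $\tilde\psi\in L^1$ be invariant. Integrating (B.3) against it shows that $\tilde\psi-(\int\tilde\psi e_0)\psi_0$ vanishes on $[0,1]$. Extended by zero, this function lies in $L^1(\mathbb R)$ and is fixed by convolution with $k/\int k$. Its Fourier transform therefore vanishes, which proves uniqueness. ∎

### B.2. Proof of Proposition 3.2

Fix a tangential frequency $\boldsymbol\xi$ of length $\xi>0$. Let $f$ and $g$ be the transforms of $F$ and $(I-\mathcal W)F$. Then
$$\mathsf m\star f(t)=\int e^{i\boldsymbol\xi\cdot u'}f(t+u_d)\,d\mathsf m(u).$$
Since $\mathsf m$ annihilates affine functions, Taylor's formula gives
$$|\mathsf m\star\phi(t)|\le C\Big(\xi^2|\phi(t)|+\xi|\phi'(t)|+\int_t^{t+1}|\phi''|\Big).$$
For $\xi\le\xi_*$, apply this to the terms $G_\xi g$ and $ae^{-\xi t}$ of (B.1). Use $(G_\xi g)''=\xi^2G_\xi g-g$ and $\xi e^{-\xi|t|}\le C/(1+|t|)$. Estimate the other terms, and all terms when $\xi>\xi_*$, by their size. Uniformly in $\boldsymbol\xi$, we get
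$$|\mathsf m\star f(t)|\le\int|g(t+u_d)|\,d|\mathsf m|+C\int_0^{L+1}\Gamma(t,s)|g(s)|\,ds,\qquad\Gamma(t,s)=\frac1{1+|t-s|}+\frac1{(1+s)^2}.$$
On $[0,L+1]$, both $\int\Gamma\,ds$ and $\int\Gamma\frac{1+s}{1+t}\,dt$ are $O(\log L)$. Schur's test in $L^2((1+t)^{-1}dt)$ and Plancherel's theorem finish the proof. ∎

## Appendix C. Proof of Proposition 3.3

Write $\mathcal B=c_{d-1}\Delta_{\partial M}-\mathsf a\,\partial_\nu$, with $\mathsf a$ smooth. Let $\mathcal E\phi$ solve $(\lambda'-c_d\Delta)\mathcal E\phi=0$ with trace $\phi$, and let $\Lambda\phi=\partial_\nu\mathcal E\phi$. Let $v_0\in H^2\cap H^1_0$ solve the interior equation with right side $G$. Green's formula gives $c_d\int_{\partial M}\phi\,\partial_\nu v_0=-\int_MG\,\mathcal E\phi$. Hence
$$\|v_0\|_{H^1}+\|\partial_\nu v_0\|_{H^{-1/2}}\le C\|G\|_{H^1(M)^*}.$$
With $v=v_0+\mathcal E\phi$, the problem becomes
$$(\lambda-c_{d-1}\Delta_{\partial M}+\mathsf a\Lambda)\phi=g-\mathsf a\,\partial_\nu v_0.\tag{C.1}$$

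The operator $\Lambda$ is symmetric and nonnegative. Dirichlet's principle with the competitor $\phi(y)(1-\sqrt\lambda\, t)_+$ gives
$$\langle\Lambda\phi,\phi\rangle\le C\lambda^{-1/2}\big(\|\nabla\phi\|_\partial^2+\lambda\|\phi\|_\partial^2\big),$$
with $C$ independent of $\lambda$. By Cauchy–Schwarz, $|\langle\Lambda\phi,\mathsf a\phi\rangle|$ obeys the same bound. So (C.1) is coercive on $H^1(\partial M)$ for large $\lambda$. The Lax–Milgram theorem gives a unique solution and the second bound in (3.4). Since $\Lambda$ maps $H^1$ to $L^2$, elliptic regularity on $\partial M$ and then on $M$ gives the first bound. In particular, $\mathbb L$ has compact resolvent.

For $v\in\mathcal H$ we obtain $\|v\|_{\mathcal D}\le C(\|\mathcal Bv\|_\partial+\|v\|_\partial)$. Interpolation replaces $\|v\|_\partial$ by $\|v\|$. Hence $\mathcal Q$ is closed and its domain is compactly embedded.

The generalized eigenfunctions of $\mathbb L$ are smooth, by alternating elliptic regularity on $\partial M$ and on $M$. The trace of an eigenfunction of $\mathcal Q$ solves
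$$(\mathcal{BE})^*P\,\mathcal{BE}\phi=\mu\|\psi\|_{L^2}^2\,\mathcal E^*P\mathcal E\phi\qquad(\lambda'=0).$$
The left side is an elliptic pseudodifferential operator of order four, and the right side gains one derivative. So $\phi$ is smooth. ∎

## Appendix D. Proofs of Lemma 3.1 and Proposition 3.4

### D.1. The coupling and some elementary bounds

Using a maximal separated set, partition $M$ into at most $n$ cells of diameter at most $\eta\epsilon$ and volume at least $C^{-1}(\eta\epsilon)^d$. The expected number of sample points in each cell is at least $C^{-1}\eta^{-2}\log n$. By Chernoff's bound, with probability at least $1-n^{-2}$, every cell contains $1+O(\eta)$ times its expected number. On each cell let $\tilde P$ be $P$ times this ratio. Split the cell into pieces of equal $P$-measure, one for each of its sample points, and let $T$ map each piece to its point. This proves Lemma 3.1.

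Let $\Pi$ be the orthogonal projection of $L^2(\tilde P\,dV)$ onto the functions $f\circ T$. It is uniformly bounded for $\|\cdot\|_*$, since the weight varies by a bounded factor on each cell. Let $\|\phi\|_\sharp$ be the $\|\cdot\|_*$-norm of $x\mapsto\sup_{B(x,\epsilon)}|\phi|$. Replacing $\epsilon$ by $3\epsilon$ gives an equivalent norm. We have
$$\|\phi\|\le C\|\phi\|_*\le C\epsilon^{-1/2}\|\phi\|,\qquad\|\phi\|_*^2\le C\ell\|\phi\|\,\|\phi\|_{H^1},\qquad\|\phi-\Pi\phi\|\le C\eta\epsilon\|\phi\|_{H^1},\tag{D.1}$$
$$\|\phi\|_\partial\le C\|\phi\|_\sharp\le C\|\phi\|_*+C\epsilon\|\nabla\phi\|_\sharp,\qquad\|\nabla\phi\|_\sharp\le C\epsilon^{-1}\|\phi\|_*+C\epsilon\|\nabla^2\phi\|_\sharp,\tag{D.2}$$
and, for a bounded function $h$ on $[0,\infty)$,
$$\|\Psi\phi\|_\partial\le C\|\phi\|_*,\qquad\Big\|\Psi\big(h(t/\epsilon)\phi\big)-\phi\int\psi h\Big\|_\partial\le C\epsilon^{1/2}\|h\|_\infty\|\phi\|_{H^1}.\tag{D.3}$$
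Here (D.1) uses the trace inequality on the level sets of $t$ and the Poincaré inequality on balls around the cells. The bounds (D.2) follow from Taylor's formula on balls of radius $\epsilon$. For (D.3), use $\int(1+s)\psi^2<\infty$, $\int s^{1/2}|\psi|<\infty$ and $|\phi(y,t)-\phi(y,0)|\le t^{1/2}\|\partial_t\phi(y,\cdot)\|_{L^2}$.

We write a vector as $f=v|_{\mathcal X}+\epsilon^2w$, with $v\in C^2(M)$ and $w$ a vector. We measure such a decomposition by
$$N_1=\|v\|_\sharp+\|\nabla v\|_\sharp,\qquad N=N(v,w)=N_1+\|\nabla^2v\|_\sharp+\|w\|_* .$$
Then $\|f-v\|_*\le C\epsilon N$. It suffices to treat real $f$.

### D.2. Comparison with the half space

Let $R$ be small, with $R\ge\epsilon^{1/8}$. Take a smooth partition of unity $\{\chi_j\}$ with $|\nabla^l\chi_j|\le CR^{-l}$, subordinate to balls of bounded overlap of two kinds.

- Balls of radius $CR$ about a boundary point. Here we use collar coordinates, with normal coordinates on $\partial M$.
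- Balls of radius $R$ about a point $o$ with $t(o)\ge3R$. Here we use normal coordinates, translated so that $o$ becomes $(0,t(o))\in H$.

In each chart the metric is $\delta_{ab}+O(R)$, the Christoffel symbols $\Gamma_{ab}^l$ are bounded in $C^1$, and $x_d$ is comparable to $t$.

Let $\mathcal W_\epsilon$ be $\mathcal W$ at scale $\epsilon$, and let $\mathcal A=\epsilon^{-2}(\mathcal W_\epsilon-I)$. The second moment matrix of $\mathcal W$ is diagonal, with entries
$$m_d=b,\qquad m_a=\frac{1-b}{d+1}\quad(a<d).$$
This holds because the mean of $u_1^2$ over a horizontal section of the unit ball is $(1-u_d^2)/(d+1)$, a fact also used in [11]. Below, $m_a$, $\alpha$, $\beta$ and $\sigma_i$ are evaluated at $x_d/\epsilon$. Put $\delta=\eta+\epsilon^{4-\rho}+R$.

**Lemma D.1.** *Let $F_j=\chi_j(v+\epsilon^2w)$. In the $j$-th chart,*
$$\mathcal AF_j=\chi_jAf+D_jv+E_j,\qquad\sum_j\|E_j\|_*^2\le C(\delta+\epsilon R^{-3})^2N^2,$$
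*where*
$$D_jv=\sum_am_a\Big(\partial_a\chi_j\,\partial_av+\frac12v\,\partial_a^2\chi_j+\frac12\chi_j\Gamma_{aa}^l\partial_lv\Big)-\frac{\kappa_n\beta}{|B^{d-1}|P}\,\chi_j\partial_dv .$$

*Proof.* Fix $x$ in the chart, and let $x_i=Tx$.

*The weights.* The set of $y$ for which $Ty$ is a neighbor of $x_i$ differs from $H\cap\{|y-x|<\epsilon\}$ only within
$$\mathcal Z(x)=\big\{y:\big||y-x|-\epsilon\big|\le C\delta\epsilon\ \text{ or }\ |y-x|\le C\eta\epsilon\big\}.$$
For $l\in\mathcal N_i$, split $u_l=(x_l-x_i)/\epsilon\in\mathbb R^p$ into its parts tangent and normal to $M$ at $x_i$. Then $|u_l^\perp|\le C\epsilon$. In the orthonormalized coordinate frame, $u_l^\parallel=(y-x)/\epsilon+O(\delta)$ whenever $Ty=x_l$.

Let $S_0,S_1,S_2$ be the sums of $1,u_l,u_lu_l^\top$ over $\mathcal N_i$, divided by $\bar n=n\epsilon^dP(x)|B^{d-1}|$. By Lemma 3.1, up to errors $O(\delta)$, we have $S_0=\sigma_0$ and $S_1^\parallel=\sigma_1e_d$. Up to the same error, $S_2^{\parallel\parallel}$ is a uniformly positive diagonal matrix with last entry $\sigma_2$.

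The vector $\mathbf T=\epsilon\mathbf T_i$ solves
$$(S_2+\gamma)\mathbf T=S_1,\qquad\gamma=\frac{\epsilon\kappa_n}{|B^{d-1}|P(x)} .$$
The normal part of this system gives $|\mathbf T^\perp|\le C\epsilon\gamma^{-1}(1+|\mathbf T^\parallel|)$. Since $\gamma+\epsilon^2/\gamma\le C\delta$, the tangential part gives $\mathbf T^\parallel=(\sigma_1/\sigma_2)e_d+O(\delta)$, and $\mathbf T^\perp\cdot u_l=O(\delta)$. By (2.1),
$$\bar nW_{il}=\alpha-\beta\,(u_l^\parallel)_d+O(\delta).$$

Now regard $W$ as an integral operator in the chart, with kernel $nW_{Tx,Ty}\tilde P(y)$ against $dV(y)$. This kernel and that of $\mathcal W_\epsilon$ are $O(\epsilon^{-d})$ and supported in $|x-y|\le2\epsilon$. Outside $\mathcal Z(x)$ they differ by $O(\delta\epsilon^{-d})$. So their difference has row and column integrals $O(\delta)$.

*The rough part.* By Schur's test and the bound on $\nabla\chi_j$,
$$\sum_j\big\|(\mathcal W_\epsilon-I)(\chi_jw)-\chi_j(W-I)w\big\|_*^2\le C(\delta+\epsilon/R)^2\|w\|_*^2 .$$

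*The smooth part.* We use the exact identity
$$\sum_lW_{il}u_l=\frac{S_1-S_2\mathbf T}{S_0-\mathbf T\cdot S_1}=\frac{\gamma\mathbf T}{S_0-\mathbf T\cdot S_1},$$
whose tangential part is $\gamma(\beta e_d+O(\delta))$. Let $h_l$ be the increment from $x_i$ to $x_l$ in the chart. The tangential part of $x_l-x_i\in\mathbb R^p$ has coordinates $h_l^c+\frac12\Gamma^c_{ab}h_l^ah_l^b+O(\epsilon^3)$. Hence
$$\epsilon^{-2}\sum_lW_{il}h_l^c=\frac{\kappa_n\beta}{|B^{d-1}|P}\,\delta^c_d-\frac12\sum_am_a\Gamma^c_{aa}+O(\delta).$$
Let $r$ be $v$ minus its affine Taylor polynomial at $x_i$ in the chart. The kernel comparison gives
$$\sum_lW_{il}r(x_l)=(\mathcal W_\epsilon-I)r(x)+O(\delta\epsilon^2)\sup_{B(x,3\epsilon)}|\partial^2v| .$$
Since $(\mathcal W_\epsilon-I)r=(\mathcal W_\epsilon-I)v$, we conclude that
$$A(v|_{\mathcal X})=\mathcal Av+\frac{\kappa_n\beta}{|B^{d-1}|P}\partial_dv-\frac12\sum_am_a\Gamma_{aa}^l\partial_lv+O(\delta)\sup_{B(x,3\epsilon)}\big(|\nabla v|+|\nabla^2v|\big).$$
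Finally, $\mathcal W_\epsilon$ has vanishing first moments. Taylor's formula therefore gives
$$\mathcal A(\chi_jv)=\chi_j\mathcal Av+\sum_am_a\Big(\partial_a\chi_j\partial_av+\frac12v\,\partial_a^2\chi_j\Big)+O(\epsilon R^{-3})\sup_{B(x,3\epsilon)}\sum_{l\le2}|\nabla^lv| .$$
Combining these estimates and using the bounded overlap proves the lemma. ∎

### D.3. Regularity

**Lemma D.2.** *Every $f$ has a decomposition with $N\le C\ell\|Af\|_*+C\ell^{14}\|f\|$.*

*Proof.* Choose $(v,w)$ with $N$ at most twice the infimum over all decompositions. Take $R=c'/\ell$, where $c'$ is a small constant. By Lemma D.1, $\big(\sum_j\|\mathcal AF_j\|_*^2\big)^{1/2}\le CX$, where
$$X=\|Af\|_*+R^{-2}N_1+(\delta+\epsilon R^{-3})N .$$

Let $\mathcal SF(x)=\int\phi_0(u)F(x+\epsilon u)\,du$. Here $\phi_0$ is smooth, supported in $H\cap\{|u|<1\}$, and has mass one and vanishing first moments. Put
$$v'=\sum_j\mathcal SF_j,\qquad w'=\epsilon^{-2}\sum_j(F_j-\mathcal SF_j).$$
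After rescaling, Proposition 3.2 applies with $L=C/\epsilon$ to $I-\mathcal S$ and to the derivatives of $\mathcal S$ of orders $2,\dots,d+2$. Together with the Sobolev inequality on balls of radius $2\epsilon$, it gives
$$\|\partial^2\mathcal SF_j\|_\sharp+\epsilon^{-2}\|F_j-\mathcal SF_j\|_*\le C\ell\|\mathcal AF_j\|_* .$$
The derivatives of $\mathcal SF_j$ of orders $0$ and $1$ are bounded directly, in square sum, by $C(R^{-1}N_1+\epsilon N)$. Hence $N(v',w')\le C\ell X$.

The function $w'$ need not be a vector, so we correct it. Let $\phi=v-v'=\epsilon^2(w'-w)$. By (D.2), $\|\nabla\phi\|_\sharp\le C\epsilon(N+\ell X)$. The vector
$$w''=\epsilon^{-2}(f-v'|_{\mathcal X})=w'+\epsilon^{-2}(\phi\circ T-\phi)$$
therefore satisfies $\|w''\|_*\le C\ell X+C\eta N$. Since $(v',w'')$ is a decomposition of $f$, we get $N\le C\ell X+C\eta N$.

For small $c'$ and large $n$, the terms containing $N$ can be absorbed. This leaves
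$$N\le C\ell\|Af\|_*+C\ell^3N_1 .$$
By (D.1), (D.2) and $\|v\|_{H^1}^2\le C\|v\|\|v\|_{H^2}$, we have $N_1\le C\ell^{1/2}\|v\|^{1/4}N^{3/4}+C\epsilon N$. Young's inequality and $\|v\|\le\|f\|+C\epsilon N$ complete the proof. ∎

### D.4. Weak consistency

**Lemma D.3.** *For any decomposition, with $N'=N+\|Af\|_*$,*
$$\|Af-c_d\Delta v\|_{H^1(M)^*}+\|\Psi Af-\mathcal Bv\|_{H^{-1}(\partial M)}\le C\tau N'.$$

*Proof.* Take $R=\epsilon^{1/8}$. Put $G=Af-c_d\Delta v$ and $g=\Psi Af-\mathcal Bv$. By (D.2) and (D.3), $\|G\|_*+\|g\|_\partial\le CN'$.

*Interior charts.* Here $\int\mathcal AF_j\,dx=0$, $\beta=0$ and $m_a=2c_d$. Integration by parts gives
$$\int D_jv\,dx=-c_d\int\chi_j\sum_a(\partial_a^2v-\Gamma_{aa}^l\partial_lv)\,dx.$$
The metric is Euclidean up to $O(R)$. So Lemma D.1 yields
$$\sum_{j\ \rm interior}R^{-d}\Big|\int\chi_jG\,dV\Big|^2\le C(\tau N')^2 .$$

*Boundary charts.* Integrate first in $y$ and use the invariance of $\psi$. This gives the exact identity
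$$\iint\psi_\epsilon(t)\,\mathcal AF_j\,dy\,dt=0.$$
By Proposition 3.1, $\int\psi m_d=0$, and $\int\psi m_a=2c_{d-1}$ for $a<d$. Apply (D.3) to each term of $D_jv$; the errors have square sum at most $C(\epsilon^{1/2}R^{-3}N)^2$. Then integrate by parts in $y$. Up to these errors,
$$\iint\psi_\epsilon D_jv=-\int_{\{t=0\}}\chi_j\Big(c_{d-1}\sum_{a<d}(\partial_a^2v-\Gamma_{aa}^l\partial_lv)+\frac{\kappa_n\gamma_d}P\partial_dv\Big)dy .$$
Since $\partial_d=-\partial_\nu$, the bracket equals $\mathcal Bv+O(\tau)(|\nabla v|+|\nabla^2v|)$.

In $\iint\psi_\epsilon\chi_jAf$ we may replace $\chi_j(y,t)$ by $\chi_j(y,0)$, because $R^{-1}\|t\psi_\epsilon\|_{L^2}\le C\epsilon^{1/2}R^{-1}$. Since $\epsilon^{1/2}R^{-3}=R\le\tau$, Lemma D.1 yields
$$\sum_{j\ \rm boundary}R^{1-d}\Big|\int_{\partial M}\chi_jg\,dS\Big|^2\le C(\tau N')^2 .$$

*General test functions.* Let $\phi\in H^1(\partial M)$. In $\int\phi g=\sum_j\int\phi\chi_jg$, replace $\phi$ by its mean over the $j$-th ball. By the Poincaré inequality this costs $CR\|g\|_\partial\|\phi\|_{H^1}$. Cauchy–Schwarz and the last display then give the bound for $g$.

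For $\phi\in H^1(M)$ the interior charts are handled in the same way. The boundary charts contribute at most
$$\int_{\{t\le CR\}}|G\phi|\le CR^{1/2}\|G\|_*\cdot R^{1/2}\|\phi\|_{H^1}.\qquad∎$$

*Proof of Proposition 3.4.* Take the decomposition of Lemma D.2. We have $v=\mathcal R_{\lambda'}(\lambda'v-c_d\Delta v,\lambda v-\mathcal Bv)$, and by (D.3)
$$\|f-v\|_*+\|\Psi f-v\|_\partial\le C\epsilon^{1/2}N .$$
By Lemma D.3 and (3.4), $v$ is within $C\tau N'$ of $\mathcal R_{\lambda'}(\lambda'f-Af,\Psi(\lambda f-Af))$ in $H^1(M)$. By (D.1), it is within $C\ell^{1/2}\tau N'$ in $\|\cdot\|_*$. Lemma D.2 bounds $N'$. ∎

## Appendix E. Proofs of Theorems 3.1 and 3.2

### E.1. Proof of Theorem 3.1

Take $\lambda$ so large that $-\lambda\notin\bar\Omega$. Let $\mathbb Y$ be $L^2(M)$ with the norm $\|\cdot\|_*$. Define
$$\mathcal R=\mathcal R_\lambda:\mathbb H\to\mathbb Y,\qquad\mathcal J:\mathbb Y\to\mathbb H,\quad\mathcal Jg=(\Pi g,\Psi\Pi g),\qquad\mathbb G=(\lambda+\mathbb L)^{-1}.$$
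By (3.4), (D.1) and (D.3),
$$\|\mathcal J\|\le C,\qquad\|\mathcal R\|\le C\ell^{1/2},\qquad\|\mathcal{JR}-\mathbb G\|\le C\epsilon^{1/2}.$$

For $g=(\lambda-A)f$, Proposition 3.4 gives $\|f-\mathcal{RJ}g\|_*\le C\tau\ell^{15}(\|g\|_*+\|f\|_*)$. Hence $\|f\|_*\le C\ell^{1/2}\|g\|_*$, and $\lambda-A$ is invertible. On $\mathbb Y$, the operator $\mathcal K=(\lambda-A)^{-1}\Pi$ satisfies
$$\|\mathcal K-\mathcal{RJ}\|\le C\tau\ell^{31/2}.$$

Let $z=(\lambda+\zeta)^{-1}$ with $\zeta\in\bar\Omega$. We use the identity
$$(z-\mathcal{RJ})^{-1}=z^{-1}\big(I+\mathcal R(z-\mathcal{JR})^{-1}\mathcal J\big).\tag{E.1}$$
Two Neumann series show that $z$ is in the resolvent set of $\mathcal K$ whenever $\|(z-\mathbb G)^{-1}\|\le c'/\theta_n$, for a small constant $c'$. The resolvent of $\mathbb G$ has a pole of order $r$ at $(\lambda+\lambda_0)^{-1}$. This locates the eigenvalues as claimed.

Now integrate the resolvents over a small fixed circle about such a pole. The Riesz projections of $\mathcal K$ and $\mathcal{RJ}$ differ by $O(\tau\ell^{33/2})$. Those of $\mathcal{JR}$ and $\mathbb G$ differ by $O(\epsilon^{1/2})$. The operators $\mathcal{RJ}$ and $\mathcal{JR}$ have the same nonzero eigenvalues, with the same algebraic multiplicities. So all four projections have the same rank.

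By (E.1), the projection of $\mathcal K$ is within $O(\tau\ell^{33/2})$ of
$$\mathcal R\Big(\frac1{2\pi i}\oint z^{-1}(z-\mathbb G)^{-1}dz\Big)\mathcal J,$$
whose range consists of generalized eigenfunctions for $\lambda_0$. Thus, for $f$ as in the theorem, there is such a function $v$ with $\|f-v\|_*\le C\tau\ell^{33/2}\|v\|_*$. On this finite dimensional space of smooth functions, $\|v\|_*\le C\ell^{1/2}\|v\|$ and $\|v\circ T-v\|\le C\epsilon\|v\|$. The eigenvector bound follows. ∎

### E.2. Proof of Theorem 3.2

The numbers $\epsilon^{-5}\lambda_{n,m}$ are the eigenvalues of the form $\mathcal Q_n(f)=\epsilon^{-1}\|Af\|_n^2$. Put
$$|||f|||=\|f\|_n+\mathcal Q_n(f)^{1/2},\qquad|||v|||=\|v\|+\mathcal Q(v)^{1/2}.$$
We construct linear maps in both directions that almost preserve norms and almost decrease the forms. We use two facts:
$$\tilde P\,dV=(1+O(\eta+t))P(y)\,dS\,dt,\qquad\int\psi_\epsilon^2\,(1+O(\eta+t))\,dt=\frac{\|\psi\|_{L^2}^2}{\epsilon}(1+O(\tau)).\tag{E.2}$$

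*Step 1: from vectors to harmonic functions.* Given $f$, let
$$v=\mathcal R_0\big(0,\Psi(\lambda f-Af)\big)\in\mathcal H.$$
We have $\|Af\|\le C\epsilon^{1/2}|||f|||$, and hence $\|Af\|_*\le C|||f|||$. So $\|\mathcal R_0(Af,0)\|_*\le C(\ell\epsilon)^{1/2}|||f|||$, and Proposition 3.4 with $\lambda'=0$ gives
$$\|f-v\|_*\le C\theta_n|||f||| .$$
By Lemma D.2 and (3.4), $\|v\|_{H^1}\le C\ell^{14}|||f|||$. Then (D.3) gives $\|v-\Psi f\|_\partial\le C\theta_n|||f|||$.

By definition, $\mathcal Bv=\Psi Af+\lambda(v-\Psi f)$. Cauchy–Schwarz and (E.2) give
$$\|\psi\|_{L^2}^{-2}\int_{\partial M}|\Psi Af|^2P\,dS\le(1+C\tau)\mathcal Q_n(f).$$
Therefore $\mathcal Q(v)^{1/2}\le\mathcal Q_n(f)^{1/2}+C\theta_n|||f|||$.

*Step 2: from harmonic functions to vectors.* For $g\in L^2(\partial M)$ put $\Psi^\dagger g=\|\psi\|_{L^2}^{-2}\,\Pi(\epsilon\psi_\epsilon g)$. Then
$$\|\Psi^\dagger g\|_n^2\le\frac{(1+C\tau)\epsilon}{\|\psi\|^2_{L^2}}\int_{\partial M}g^2P\,dS,\qquad\|\Psi\Psi^\dagger g-g\|_{H^{-1}}\le C\tau\|g\|_\partial.\tag{E.3}$$
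The first bound follows from (E.2). For the second, let $\phi\in H^1(\partial M)$. By (E.2), the functional $G\mapsto\int\phi\,(\Psi G)P\,dS$ is represented in $L^2(\tilde P\,dV)$ by $\psi_\epsilon\phi$, up to an error $C\tau\epsilon^{-1/2}\|\phi\|_\partial$. By (D.1) and the bound on $\psi'$,
$$\|(I-\Pi)(\psi_\epsilon\phi)\|\le C\eta\epsilon^{-1/2}\|\phi\|_{H^1}.$$
Hence $\|\Psi(I-\Pi)G\|_{H^{-1}}\le C\tau\epsilon^{-1/2}\|G\|$. Taking $G=\epsilon\psi_\epsilon g$ and using (E.2) once more proves (E.3).

Given $v\in\mathcal H$, consider the $n\times n$ linear system for $f$:
$$Af=\Psi^\dagger g,\qquad g:=\mathcal Bv+\lambda(\Psi f-v).\tag{E.4}$$
Any solution satisfies
$$\mathcal R_0\big(-Af,\Psi(\lambda f-Af)\big)=v+\mathcal R_0\big(-Af,\ g-\Psi\Psi^\dagger g\big).$$
By (E.3) and (D.1), $\|Af\|\le C\epsilon^{1/2}\|g\|_\partial$ and $\|Af\|_*\le C\|g\|_\partial$. So Proposition 3.4, (3.4) and (E.3) give
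$$\|f-v\|_*\le C\theta_n(\|g\|_\partial+\|f\|).$$
By (D.3) and Proposition 3.3, $\|g-\mathcal Bv\|_\partial\le C\|f-v\|_*+C\epsilon^{1/2}|||v|||$. Absorbing terms, we obtain
$$\|f-v\|_*+\|g-\mathcal Bv\|_\partial\le C\theta_n|||v||| .$$
The case $v=0$ shows that (E.4) is uniquely solvable. The first bound in (E.3) then gives
$$\mathcal Q_n(f)^{1/2}\le\mathcal Q(v)^{1/2}+C\theta_n|||v||| .$$

*Step 3: conclusion.* Apply Step 1 on the span of $f_1,\dots,f_m$, and Step 2 on the span of $v_1,\dots,v_m$. On these spaces the two maps change norms by a factor $1+O(\theta_n)$. The min–max principle gives $|\epsilon^{-5}\lambda_{n,m}-\mu_m|\le C\theta_n$.

Next, orthonormalize the images of $f_1,\dots,f_m$ under Step 1. This gives an orthonormal system $\tilde v_1,\dots,\tilde v_m\in\mathcal H$ with
$$\|\tilde v_l-f_l\|\le C\theta_n,\qquad\sum_{l\le m}\mathcal Q(\tilde v_l)\le\sum_{l\le m}\mu_l+C\theta_n .$$
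Put $\pi_j=\sum_{l\le m}\langle\tilde v_l,v_j\rangle^2$. Then $0\le\pi_j\le1$ and $\sum_j\pi_j=m$, so
$$\sum_{l\le m}\mathcal Q(\tilde v_l)=\sum_j\mu_j\pi_j\ge\sum_{l\le m}\mu_l+(\mu_{m+1}-\mu_m)\sum_{j>m}\pi_j .$$
Thus $\sum_{j>m}\pi_j\le C\theta_n$. Let $O_n$ be the orthogonal polar factor of $(\langle\tilde v_l,v_j\rangle)_{l,j\le m}$. Since $\|v_j\circ T-v_j\|\le C\epsilon$, the eigenvector bound follows. ∎

## Appendix F. Calculation of Examples

**Ball.** For a homogeneous harmonic polynomial $v$ of degree $l$, we have $\partial_\nu v=lv$ and $\operatorname{tr}_\partial\nabla^2v=-l(l-1)v$ on the sphere. Also $\int_{\partial M}v^2=(2l+d)\int_Mv^2$. These polynomials span a dense subspace of $\mathcal H$, which gives the spectrum of $\mathcal Q$. The Bessel condition is (3.2) after separation of variables.

**Proof of Corollary 4.1.** Identify $M$ with $\Phi(M)\subset\mathbb C$, and let $V$ be the space of affine functions.

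(i) Here $\kappa_0=0$, so $\mathcal Q$ vanishes on $V$. Conversely, suppose that $\mathcal Q(v)=0$. Then $v$ is smooth and harmonic, so $\partial_z^2v$ is holomorphic. For the unit tangent $\mathsf t\in\mathbb C$ of the boundary,
$$0=\nabla^2v(\mathsf t,\mathsf t)=2\operatorname{Re}(\mathsf t^2\,\partial_z^2v).$$
Let $z(\zeta)$ be a Riemann map from the unit disc, which is smooth up to the boundary. On $|\zeta|=1$, the tangent $\mathsf t$ is a real multiple of $i\zeta z'(\zeta)$. So the holomorphic function
$$\zeta^2z'(\zeta)^2\,(\partial_z^2v)(z(\zeta))$$
has zero real part on the circle. It is therefore constant, and it vanishes at $\zeta=0$. Hence $\nabla^2v=0$ and $v\in V$. This proves $\mu_3=0<\mu_4$. Now apply Theorem 3.2 with $m=3$ and $(v_2,v_3)^\top=\Sigma^{-1/2}(\Phi-\bar\Phi)$, and use $f_1=v_1=1$.

(ii) Suppose that the left side tends to zero. By Theorem 3.2, each $f_l$ approaches the eigenspace of $\mu_l$. So $V$ is spanned by eigenfunctions of $\mathcal Q$.

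Assume that this holds for every smooth positive density $P'$ equal to $P$ on $\partial M$. The form $\mathcal Q$ is the same for all these densities. Since $\kappa_0\gamma_d>0$, the only elements of $V$ on which it vanishes are the constants. As $\mathcal H$ is infinite dimensional, there is a nonconstant $v\in\mathcal H$ that is $\mathcal Q$-orthogonal to $V$.

For each $P'$, the function $v$ is then orthogonal in $L^2(P'dV)$ to the two eigenfunctions in $V$ with positive eigenvalues. This means that $\operatorname{Cov}_{P'}(\Phi,v)=0$. Let $P'dV$ tend weakly to $\frac12(\delta_x+\delta_y)$. We get $(\Phi(x)-\Phi(y))(v(x)-v(y))=0$ for all $x,y\in M$. So $v$ is constant, a contradiction. ∎
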